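\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\F{\mathcal F}
\DeclareMathOperator{\Prob}{Prob}

\title{A short proof of the central limit theorem for Hecke eigenvalues in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke eigenvalues, Sato--Tate measure, central limit theorem, Fej\'er kernel}
\subjclass[2020]{Primary 11F11, 11F25; Secondary 11F30, 60F05}

\begin{document}

\begin{abstract}
Prabhu and Sinha proved that the number of primes $p\le x$ for which the Hecke eigenvalue $a_f(p)$ falls in a fixed interval is asymptotically Gaussian, when $f$ is a random eigenform of level one whose weight grows quickly with $x$. We give a short proof. The count is placed between two polynomials in the eigenvalues, built from a Fej\'er mean, and all the moments of each are read off from a single product. The proof needs no extremal functions, no combinatorial expansion of moments and no mean square approximation, and it does not use Deligne's bound. It applies equally to harmonic averages and to Maass cusp forms.
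\end{abstract}

\maketitle

\section{Introduction}

In a large family of cusp forms, the Hecke eigenvalues at different primes behave much like independent random variables. This note concerns the central limit theorem that this behaviour suggests.

For an even integer $k\ge16$, let $\F_k$ be the set of normalised cuspidal Hecke eigenforms of weight $k$ for $SL_2(\Z)$, and put $s_k=|\F_k|$. We write the Fourier coefficients of $f\in\F_k$ as $m^{(k-1)/2}a_f(m)$, so that $a_f(m)$ is real and $a_f(1)=1$. For an interval $I$, put
$$N_I(f,x)=\#\{p\le x:\ a_f(p)\in I\}.$$
For fixed $f$, the Sato--Tate conjecture, proved by Barnet-Lamb, Geraghty, Harris and Taylor \cite{BGHT}, says that $N_I(f,x)/\pi(x)\to\mu_\infty(I)$, where
$$d\mu_\infty(t)=\frac1{2\pi}\sqrt{4-t^2}\,dt\qquad(-2\le t\le2).$$
If instead $p$ is fixed and $f$ varies, the limiting distribution of $a_f(p)$ is the Plancherel measure
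$$d\mu_p(t)=\frac{p+1}{(p^{1/2}+p^{-1/2})^2-t^2}\,d\mu_\infty(t).$$
Sarnak \cite{Sarnak} showed this for Maass forms in 1987. The holomorphic case was settled ten years later by Serre \cite{Serre} and by Conrey, Duke and Farmer \cite{CDF}. Letting both $p$ and $f$ vary, Nagoshi \cite{Nagoshi} found a Gaussian law for $\sum_{p\le x}a_f(p)$.

In 2017, Prabhu and Sinha \cite[Theorem 1.1]{PS} obtained a Gaussian law for the normalised count
$$Z(f)=\frac{N_I(f,x)-\pi(x)\mu_\infty(I)}{\sqrt{\pi(x)\bigl(\mu_\infty(I)-\mu_\infty(I)^2\bigr)}},$$
assuming that $\log k/(\sqrt x\log x)\to\infty$. Baier, Prabhu and Sinha \cite{BPS} then treated smoothed counts. Das and Prabhu \cite{DP} extended the theorem to Hilbert modular forms, using a simplified moment calculation which they attribute to Sun, Wen and Zhang. Recently, Pai, Sinha and Thakkar \cite{PST} have placed it in a general framework that also allows the level to vary.

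Our purpose is to give a simpler proof of the theorem of Prabhu and Sinha, in the following form.

\begin{thm}\label{main}
Fix an interval $I=[a,b]\subset\R$ with $0<\mu_\infty(I)<1$. Let the even integer $k=k(x)$ satisfy
\begin{equation}\label{growth}
\frac{\log k}{\sqrt{\pi(x)}\,\log x}\to\infty\qquad(x\to\infty).
\end{equation}
Then $Z(f)$, with $f$ uniform in $\F_k$, converges in distribution to a standard Gaussian. That is,
$$\lim_{x\to\infty}\frac1{s_k}\sum_{f\in\F_k}g(Z(f))=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}g(t)e^{-t^2/2}\,dt$$
for every bounded continuous $g:\R\to\R$. The same holds for every polynomial $g$.
\end{thm}

The condition on $I$ says only that $Z(f)$ is defined. Since $\pi(x)\le x$, the growth hypothesis of \cite{PS} implies \eqref{growth}. The choices $g(t)=t$ and $g(t)=t^2$ give the asymptotic mean and variance of $N_I(f,x)$.

\subsection{Harmonic averaging}
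Two variants of the theorem are stated in \cite{PS} with the proofs omitted, and our argument covers both. For the first, let $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$, where $\|f\|$ is the Petersson norm, and let $h_k=\sum_{f\in\F_k}\omega_f$.

\begin{thm}\label{harmonic}
Theorem \ref{main} remains true when each $f\in\F_k$ has probability $\omega_f/h_k$ instead of $1/s_k$.
\end{thm}

\subsection{Maass cusp forms}
Fix an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\Z)$, and write $a_f(m)$ for their Hecke eigenvalues. Let $\mathcal M_T$ consist of the members of this basis with Laplace eigenvalue at most $\frac14+T^2$.

\begin{thm}\label{maass}
Theorem \ref{main} remains true with $\mathcal M_T$ and $|\mathcal M_T|$ in place of $\F_k$ and $s_k$, and with $T=T(x)$ in place of $k$ in \eqref{growth}.
\end{thm}

\subsection{Probabilistic motivation}
Let $\xi_p$ be independent random variables with laws $\mu_p$. The trace formula shows that a polynomial of moderate degree has almost the same mean at $(a_f(p))_{p\le x}$ as at $(\xi_p)_{p\le x}$. We therefore compute moments only in the independent model, where the moment generating function factors over the primes. Billingsley \cite{Bill69} proves the Erd\H os--Kac theorem by a comparison of this kind.

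\subsection{Remarks on proofs}
From \cite{PS}, which follows Faifman and Rudnick \cite{FR}, we keep the plan of applying the method of moments to one-sided approximations of the indicator function $\chi_I$. The simplest earlier proof known to us is the one presented in \cite{DP}. From it we keep the idea of writing the main term of the trace formula as an integral against the measures $\mu_p$. The proofs in \cite{PS} and \cite{DP} share three further steps, which we remove.

\begin{enumerate}
\item They expand each moment by the multinomial theorem and sort the resulting partitions into cases. We apply the trace formula to the unexpanded polynomial, using only its degree and its maximum (Lemma \ref{compare}). One Taylor expansion then gives all the moments.
\item They show separately that the approximations converge to the count in mean square. We give the majorant and the minorant the same centring and scaling as the count, whose distribution function then lies between theirs.
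\item They use the Beurling--Selberg polynomials (as does \cite{PST}), with estimates for their coefficients and an evaluation of the sum of the squares of these. We substitute a Fej\'er mean into a fixed sextic (Lemma \ref{approx}), and never need the coefficients of the result.
\end{enumerate}

Composing a rough approximation with an amplifying polynomial is a known way to build one-sided approximations; see Diakonikolas, Gopalan, Jaiswal, Servedio and Viola \cite{DGJSV}. We also add the square of a Chebyshev polynomial, an idea taken from Sarnak's estimate for exceptional eigenvalues \cite{Sarnak}. This makes our inequalities valid on all of $\R$, so that we need no bound on $a_f(p)$. The only results quoted in the proof of Theorem \ref{main}, apart from elementary analysis and probability, are the Hecke relations, the Eichler--Selberg trace formula and the method of moments.

\subsection{Outline}
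Section \ref{prelim} compares the family with the independent model, and Section \ref{polys} constructs the majorant and minorant. Section \ref{strategy} reduces Theorem \ref{main} to a statement about moments. Section \ref{moments} proves that statement and completes the proofs of the three theorems.

Throughout, $n=\pi(x)$, and $\langle\,\cdot\,\rangle$ and $\Prob$ denote the average and the probability over $f\in\F_k$. We write $\mathbf a_f=(a_f(p))_{p\le x}$ and $\xi=(\xi_p)_{p\le x}$, and $\E$ is the expectation over $\xi$. Implied constants depend at most on $I$ unless indicated.

\section{Preliminaries}\label{prelim}

The Chebyshev polynomial $X_j$, of degree $j$, is defined by either of the identities
$$X_j(w+w^{-1})=w^j+w^{j-2}+\dots+w^{-j},\qquad \sum_{j\ge0}X_j(t)z^j=\frac1{1-tz+z^2}.$$
With $t=2\cos\theta$ and $0\le\theta\le\pi$, we have $X_j(t)=\sin((j+1)\theta)/\sin\theta$ and $d\mu_\infty=\frac2\pi\sin^2\theta\,d\theta$. Hence the $X_j$ are orthonormal for $\mu_\infty$. Taking $|w|=1$ or $w$ real in the first identity gives
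\begin{equation}\label{size}
|X_j(t)|\le j+1\quad(|t|\le2),\qquad |X_j(t)|\ge j+1\quad(|t|\ge2)
\end{equation}
for real $t$. The Hecke relations say that
\begin{equation}\label{hecke}
a_f(m)=\prod_pX_{j_p}(a_f(p))\qquad\text{for }m=\prod_pp^{j_p}.
\end{equation}

Let $\rho(m)=m^{-1/2}$ if $m$ is a square, and $\rho(m)=0$ otherwise. Averaging the second identity over $z=\pm p^{-1/2}$, and then using \eqref{size} and orthonormality, we find that
\begin{equation}\label{planch}
\frac{d\mu_p}{d\mu_\infty}=\sum_{j\ge0}p^{-j}X_{2j}=1+O(1/p),\qquad\int X_j\,d\mu_p=\rho(p^j).
\end{equation}
In particular, $\mu_p$ is a probability measure. A crude form of the trace formula will be enough for us.

\begin{prop}\label{trace}
Uniformly for $m\ge1$, we have $\langle a_f(m)\rangle=\rho(m)+O(m/k)$.
\end{prop}

\begin{proof}
The Eichler--Selberg trace formula \cite{Zagier}, divided by $m^{(k-1)/2}$, reads
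$$\sum_{f\in\F_k}a_f(m)=\frac{k-1}{12}\rho(m)-\sum_{\substack{l\in\Z\\ l^2<4m}}\frac{H(4m-l^2)}{\sqrt{4m-l^2}}\sin((k-1)\phi_l)-\frac12\sum_{d\mid m}\left(\frac{\min(d,m/d)}{\sqrt m}\right)^{k-1}.$$
Here $\phi_l=\arccos(l/(2\sqrt m))$ and $H$ is the Hurwitz class number. A reduced form $(A,B,C)$ of discriminant $-\Delta$ has $|B|\le A\le\sqrt\Delta$, so $H(\Delta)\ll\Delta$. Both sums on the right are therefore $O(m)$. The case $m=1$ gives $s_k=(k-1)/12+O(1)$, and we divide by $s_k$.
\end{proof}

\begin{lem}\label{compare}
Let $F$ be a polynomial of total degree at most $D$ in the variables $(t_p)_{p\le x}$, and let $\|F\|_\infty$ be the maximum of $|F|$ on $[-2,2]^n$. Then, with an absolute implied constant,
$$\langle F(\mathbf a_f)\rangle=\E F(\xi)+O\bigl(\|F\|_\infty\,x^{2D}/k\bigr).$$
\end{lem}

\begin{proof}
The products $\prod_{p\le x}X_{j_p}(t_p)$ with $\sum j_p\le D$ form a basis of the polynomials of total degree at most $D$. Label each product as $Q_m$, where $m=\prod p^{j_p}\le x^D$, and write $F=\sum c_mQ_m$. The basis is orthonormal for the probability measure $\mu_\infty^{\otimes n}$, so $|c_m|\le\|F\|_\infty$. Now $Q_m(\mathbf a_f)=a_f(m)$ by \eqref{hecke}, while $\E Q_m(\xi)=\rho(m)$ by \eqref{planch} and independence. By Proposition \ref{trace}, the two means of $F$ differ by $O\bigl(\|F\|_\infty\sum_{m\le x^D}m/k\bigr)$.
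\end{proof}

\section{Majorant and minorant polynomials}\label{polys}

A Fej\'er mean of order $M$ approximates an indicator function with mean square error $O(1/M)$. We compose it with a polynomial that squares the error and gives it a definite sign, namely
$$\Phi(y)=\bigl(1+(1-y)^2(3y-1)\bigr)^2.$$
Evidently $\Phi\ge0$ on $\R$, and $\Phi(y)\ge1$ for $y\ge1/3$. Moreover, $\Phi$ has a double zero at $0$ and $\Phi-1$ has a double zero at $1$, so
\begin{equation}\label{double}
|\Phi(y)-\varepsilon|\ll(y-\varepsilon)^2\qquad(0\le y\le1,\ \varepsilon\in\{0,1\}).
\end{equation}

\begin{lem}\label{approx}
For every sufficiently large integer $M$, there are real polynomials $P^\pm$ of degree at most $6M$ such that
\begin{itemize}
\item[(a)] $P^-\le\chi_I\le P^+$ on $\R$;
\item[(b)] $P^\pm=O(1)$ on $[-2,2]$;
\item[(c)] $\int|P^\pm-\chi_I|\,d\mu_\infty=O(1/M)$.
\end{itemize}
\end{lem}

\begin{proof}
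Let $h(\theta)=\chi_I(2\cos\theta)$. The convolution of $h$ with the Fej\'er kernel
$$K_M(\theta)=\frac1{2\pi}\sum_{|j|<M}\Bigl(1-\frac{|j|}M\Bigr)e^{ij\theta}=\frac1{2\pi M}\Bigl(\frac{\sin(M\theta/2)}{\sin(\theta/2)}\Bigr)^2$$
is an even trigonometric polynomial. It thus equals $u(2\cos\theta)$ for a real polynomial $u$ of degree less than $M$. Since $K_M$ is a probability density on $\R/2\pi\Z$, we have $0\le u\le1$ on $[-2,2]$.

The circle splits into at most four arcs of positive length on which $h$ is constant. Fix $\delta>0$ smaller than half of each length. For every $\theta$, the function $h$ is constant on $[\theta-\delta,\theta]$ or on $[\theta,\theta+\delta]$. The mass of $K_M$ on each of $[0,\delta]$ and $[-\delta,0]$ tends to $1/2$, so it exceeds $1/3$ for large $M$. Hence
\begin{equation}\label{rough}
|u-\chi_I|\le2/3\quad\text{on }[-2,2].
\end{equation}
Also $\widehat h(j)\ll1/|j|$ for $j\ne0$, so Parseval's identity gives
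\begin{equation}\label{parseval}
\int(u-\chi_I)^2\,d\mu_\infty\ll\sum_{j\ge1}\frac{\min(j/M,1)^2}{j^2}\ll\frac1M.
\end{equation}

Put $R=X_M^2/(M+1)^2$ and define
$$P^+=\Phi(u)+R,\qquad 1-P^-=\Phi(1-u)+R.$$
Both terms of $P^+$ are nonnegative on $\R$. Let $t\in I$. If $|t|\le2$, then $u(t)\ge1/3$ by \eqref{rough}, so $\Phi(u(t))\ge1$. If $|t|>2$, then $R(t)\ge1$ by \eqref{size}. This proves (a) for $P^+$. Part (b) holds because $u$ and $R$ map $[-2,2]$ into $[0,1]$. Part (c) follows from \eqref{double}, \eqref{parseval} and $\int R\,d\mu_\infty=(M+1)^{-2}$. The same reasoning applies to $1-P^-$, with $1-u$ and $1-\chi_I$ in place of $u$ and $\chi_I$.
\end{proof}

\section{Strategy for the proof of Theorem \ref{main}}\label{strategy}

Hypothesis \eqref{growth} says that $\sqrt n=o(\log k/\log x)$. Let $M$ be the geometric mean of $\sqrt n$ and $\log k/\log x$, rounded up. Then, as $x\to\infty$,
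\begin{equation}\label{choice}
\sqrt n/M\to0\qquad\text{and}\qquad x^M=k^{o(1)}.
\end{equation}
Take $P^\pm$ from Lemma \ref{approx}, let $\sigma=(\mu_\infty(I)-\mu_\infty(I)^2)^{1/2}$, and define the polynomials
$$Y^\pm=\frac{P^\pm-\mu_\infty(I)}\sigma,\qquad W^\pm\bigl((t_p)_{p\le x}\bigr)=\frac1{\sqrt n}\sum_{p\le x}Y^\pm(t_p).$$
By Lemma \ref{approx}(a), every $f$ satisfies
\begin{equation}\label{squeeze}
W^-(\mathbf a_f)\le Z(f)\le W^+(\mathbf a_f).
\end{equation}
Let $\gamma_r$ denote the $r$-th moment of the standard Gaussian.

\begin{prop}\label{reduce}
If $\langle W^\pm(\mathbf a_f)^r\rangle\to\gamma_r$ for both signs and every integer $r\ge1$, then the conclusions of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
Random variables whose moments all tend to those of the standard Gaussian converge to it in distribution \cite[Theorem 30.2 and Example 30.1]{Bill}. So for each real $y$, both outer terms in
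$$\Prob\bigl(W^+(\mathbf a_f)\le y\bigr)\le\Prob\bigl(Z(f)\le y\bigr)\le\Prob\bigl(W^-(\mathbf a_f)\le y\bigr)$$
tend to $(2\pi)^{-1/2}\int_{-\infty}^ye^{-t^2/2}dt$. The middle term therefore has the same limit. By \eqref{squeeze} we also have $Z(f)^{2r}\le W^+(\mathbf a_f)^{2r}+W^-(\mathbf a_f)^{2r}$, so $\langle Z(f)^{2r}\rangle$ stays bounded. Thus $Z(f)^r$ is uniformly integrable, and $\langle Z(f)^r\rangle\to\gamma_r$.
\end{proof}

\section{Moments}\label{moments}

\begin{thm}\label{allmoments}
For both signs and every integer $r\ge1$, we have $\langle W^\pm(\mathbf a_f)^r\rangle\to\gamma_r$ as $x\to\infty$.
\end{thm}

\begin{proof}
We drop the sign. The polynomial $W^r$ has degree at most $6Mr$, and $\|W^r\|_\infty\ll_rn^{r/2}\le x^{Mr}$ by Lemma \ref{approx}(b). Lemma \ref{compare} and \eqref{choice} give
$$\langle W(\mathbf a_f)^r\rangle-\E\,W(\xi)^r\ll_r x^{13Mr}/k\to0.$$

It remains to treat the independent model. Under $\mu_\infty$, the function $(\chi_I-\mu_\infty(I))/\sigma$ has mean $0$ and second moment $1$. Replacing $\chi_I$ by $P$ changes these by $O(1/M)$, by Lemma \ref{approx}(b) and (c). Replacing $\mu_\infty$ by $\mu_p$ then changes them by $O(1/p)$, by \eqref{planch}. Hence
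$$\E\,Y(\xi_p)=O\Bigl(\frac1M+\frac1p\Bigr),\qquad\E\,Y(\xi_p)^2=1+O\Bigl(\frac1M+\frac1p\Bigr).$$
Since $Y(\xi_p)=O(1)$, Taylor's formula gives, uniformly for complex $z$ with $|z|\le1$,
$$\E\,e^{zW(\xi)}=\prod_{p\le x}\E\,e^{zY(\xi_p)/\sqrt n}=\prod_{p\le x}\left(1+\frac{z^2}{2n}+O\Bigl(\frac1{\sqrt n}\Bigl(\frac1M+\frac1p+\frac1n\Bigr)\Bigr)\right).$$
As $\sum_{p\le x}1/p\le\sum_{j\le n}1/j$, the $n$ error terms add up to $O(\sqrt n/M+(\log n)/\sqrt n)$, which tends to $0$ by \eqref{choice}. Therefore the entire functions $\E\,e^{zW(\xi)}$ tend to $e^{z^2/2}$ uniformly on $|z|\le1$. By Cauchy's formula their derivatives at $0$ converge too, which says that $\E\,W(\xi)^r\to\gamma_r$.
\end{proof}

Together, Proposition \ref{reduce} and Theorem \ref{allmoments} prove Theorem \ref{main}. About the family, we used only that the eigenvalues are real and satisfy \eqref{hecke} and Proposition \ref{trace}. For the two variants it is therefore enough to replace that proposition.

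\begin{proof}[Proof of Theorem \ref{harmonic}]
Petersson's formula \cite[Chapter 14]{IK} states that
$$\sum_{f\in\F_k}\omega_fa_f(m)=\delta_{m,1}+2\pi i^{-k}\sum_{c\ge1}\frac{S(m,1;c)}c\,J_{k-1}\Bigl(\frac{4\pi\sqrt m}c\Bigr).$$
The Kloosterman sum satisfies $|S(m,1;c)|\le c$. For $y>0$ and integers $\nu\ge2$, the Bessel function satisfies $|J_\nu(y)|\le\min\{1,(ey/(2\nu))^\nu\}\le(ey/(2\nu))^2$. So the series is $O(m/k^2)$. In particular $h_k=1+O(k^{-2})$, and the harmonic average of $a_f(m)$ is $\delta_{m,1}+O(m/k)$ for large $k$. Now give every $\xi_p$ the law $\mu_\infty$. Then $\E Q_m(\xi)=\delta_{m,1}$, so Lemma \ref{compare} holds for the harmonic average, and the rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maass}]
The unweighted trace formula of Lau and Wang \cite[Lemma 3.3]{LW} provides absolute constants $A,\kappa>0$ such that, for large $T$ and all $m\ge1$,
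$$\frac1{|\mathcal M_T|}\sum_{f\in\mathcal M_T}a_f(m)=\rho(m)+O(m^AT^{-\kappa}).$$
Lemma \ref{compare} then holds for $\mathcal M_T$ with the error term $O(\|F\|_\infty x^{(A+1)D}T^{-\kappa})$. Choose $M$ as in \eqref{choice} with $T$ in place of $k$. For $F=(W^\pm)^r$ this error still tends to $0$, and the rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} S. Baier, N. Prabhu and K. Sinha, \emph{Central limit theorems for elliptic curves and modular forms with smooth weight functions}, arXiv:1906.06982.

\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem{Bill69} P. Billingsley, \emph{On the central limit theorem for the prime divisor function}, Amer. Math. Monthly \textbf{76} (1969), 132--139.

\bibitem{Bill} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

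\bibitem{CDF} J. B. Conrey, W. Duke and D. W. Farmer, \emph{The distribution of the eigenvalues of Hecke operators}, Acta Arith. \textbf{78} (1997), 405--409.

\bibitem{DP} J. Das and N. Prabhu, \emph{A central limit theorem for Hilbert modular forms}, arXiv:2310.19154.

\bibitem{DGJSV} I. Diakonikolas, P. Gopalan, R. Jaiswal, R. A. Servedio and E. Viola, \emph{Bounded independence fools halfspaces}, SIAM J. Comput. \textbf{39} (2010), 3441--3462.

\bibitem{FR} D. Faifman and Z. Rudnick, \emph{Statistics of the zeros of zeta functions in families of hyperelliptic curves over a finite field}, Compos. Math. \textbf{146} (2010), 81--101.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{LW} Y.-K. Lau and Y. Wang, \emph{Quantitative version of the joint distribution of eigenvalues of the Hecke operators}, J. Number Theory \textbf{131} (2011), 2252--2281.

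\bibitem{Nagoshi} H. Nagoshi, \emph{Distribution of Hecke eigenvalues}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3097--3106.

\bibitem{PST} S. Pai, K. Sinha and N. Thakkar, \emph{Central limit theorems for Frobenius angles of elliptic curves and related families}, arXiv:2611.16550.

\bibitem{PS} N. Prabhu and K. Sinha, \emph{Fluctuations in the distribution of Hecke eigenvalues about the Sato--Tate measure}, Int. Math. Res. Not. IMRN (2019), 3768--3811; arXiv:1705.04115.

\bibitem{Sarnak} P. Sarnak, \emph{Statistical properties of eigenvalues of the Hecke operators}, in: Analytic Number Theory and Diophantine Problems (Stillwater, 1984), Progr. Math. 70, Birkh\"auser, 1987, 321--331.

\bibitem{Serre} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997), 75--102.

\bibitem{Zagier} D. Zagier, \emph{The Eichler--Selberg trace formula on $SL_2(\Z)$}, appendix in S. Lang, Introduction to Modular Forms, Springer, 1976; correction in Lecture Notes in Math. 627, Springer, 1977.

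\end{thebibliography}

\end{document}
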